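# The discretised ABC sum-product problem for arbitrary branching functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition on the branching functions of $A,B,C\subset[0,1]$ that forces $|A+tB|_\delta\ge\delta^{-\varepsilon}|A|$ for most $t\in C$. No non-concentration is assumed. For all branching functions we determine the best $\varepsilon$ within a factor of 2. We find the best $\varepsilon$ exactly under the hypotheses of Orponen's ABC theorem, and also when the Frostman condition on $C$ is replaced by a bound on its cardinality alone.

## 1. Introduction

### 1.1. The problem

Let $\delta\in2^{-\mathbb N}$. Write $|X|_r$ for the $r$-covering number of $X$, and $\pi_t(z_1,z_2)=z_1+tz_2$. We identify a finite set with its uniform probability measure. A probability measure $\mu$ is *$(\sigma,\eta)$-Frostman* if $\mu(I)\le\delta^{-\eta}|I|^\sigma$ for all intervals with $|I|\ge\delta$.

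A *configuration* consists of nonempty sets $A,B\subset\delta\mathbb Z\cap[0,1]$ and a probability measure $\nu$ on $\delta\mathbb Z\cap[\frac12,1]$. (Rounding a general measure to $\delta\mathbb Z$ affects only constants.) Call $t$ *bad* if there is $G\subset A\times B$ with
$$|G|\ge\delta^\eta|A||B|\qquad\text{and}\qquad|\pi_tG|_\delta<\delta^{-\varepsilon}|A|.$$
The configuration is *$(\varepsilon,\eta)$-expanding* if the bad $t$ have $\nu$-measure at most $\delta^\eta$.

Let $\mathcal H(\eta)$ be a hypothesis on configurations with error parameter $\eta$. Its *optimal exponent* $\varepsilon^*$ is the supremum of those $\varepsilon\in\mathbb R$ for which there is $\eta>0$ such that, for small $\delta$, every configuration satisfying $\mathcal H(\eta)$ is $(\varepsilon,\eta)$-expanding. The ABC problem asks when $\varepsilon^*>0$, and how large it is.

### 1.2. Previous results

Let $0<\kappa\le\beta\le\alpha<1$ and $0<\gamma\le1$, and consider the hypothesis
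$$|A|\le\delta^{-\alpha-\eta},\qquad |B|\ge\delta^{-\beta+\eta},\qquad B\text{ is }(\kappa,\eta)\text{-Frostman}.\tag{1}$$
For $(\gamma,\eta)$-Frostman $\nu$, the following is known.

* Bourgain [Bo] proved expansion when $\alpha=\beta$. Orponen [O1, O2] proved $\varepsilon^*>0$ when $\gamma>(\alpha-\beta)/(1-\beta)$, with no explicit exponent.
* For $\kappa=\beta$, Orponen and Shmerkin [OS1] proved $\varepsilon^*>0$ in the sharp range $\gamma>\alpha-\beta$. They also report a different solution by Eberhard and Varjú.
* If $\kappa=\beta$ and $A$ is also $(\alpha,\eta)$-Frostman, the theorem of Ren and Wang [RW] gives the exponent $\min\{\beta,\frac{\beta+\gamma-\alpha}2,1-\alpha\}$. Their theorem settles the Hausdorff dimension version of the problem.

The discretised problem has since been studied under several other hypotheses. Orponen and Shmerkin [OS2] keep $\nu$ Frostman and assume a single-scale or Katz–Tao condition on $A\times B$. Orponen [O3] finds sharp conditions for $\varepsilon^*>0$ for Katz–Tao sets. Wang and Wu [WW] and Demeter and O'Regan [DO] prove quantitative estimates under Katz–Tao type conditions. Each of these results treats a particular class of sets.

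### 1.3. New results

**Theorem 1.** *Let $0<\kappa\le\beta\le\alpha<1$ and $0<\gamma\le1$.*

**(i)** *Assume (1) and that $\nu$ is $(\gamma,\eta)$-Frostman. Put $m=\min\{\kappa,\gamma\}$ and $n=\min\{1-\kappa,\gamma\}$. Then*
$$\varepsilon^*=\frac m{m+n}\Big(\beta+n\,\frac{1-\beta}{1-\kappa}-\alpha\Big)_+ .$$
*In particular, $\varepsilon^*>0$ if and only if $\gamma>(1-\kappa)\dfrac{\alpha-\beta}{1-\beta}$.*

**(ii)** *Assume (1) and only that $\nu(\{t\})\le\delta^{\gamma-\eta}$ for all $t$. Then*
$$\varepsilon^*=\kappa\,(\kappa+\gamma-\kappa\gamma-\alpha)_+ .$$

Part (i) is the optimal form of the main theorem of [O2], both in the range of $\gamma$ and in the exponent. Its threshold tends to that of [O2] as $\kappa\to0$, and equals that of [OS1] at $\kappa=\beta$. Part (ii) applies to every set $C\subset\delta\mathbb Z\cap[\frac12,1]$ with $|C|\ge\delta^{-\gamma}$.

Our main theorem covers all branching functions. A *profile* is a nondecreasing 1-Lipschitz function $f:[0,1]\to[0,1]$ with $f(0)=0$. A probability measure $\mu$ *has profile $f$ with error $\eta$* if, for all $s\in[0,1]$ and all intervals $I$ of length $\delta^s$,
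$$|\operatorname{spt}\mu|_{\delta^s}\le\delta^{-f(s)-\eta},\qquad\mu(I)\le\delta^{f(s)-\eta}.$$
This is a normalisation: by standard pigeonholing, every subset of $\delta\mathbb Z\cap[0,1]$ splits into $\delta^{-o(1)}$ such sets and a negligible remainder.

Let $c$ be a profile. A pair of measurable functions $p,q:[0,1]\to[0,1]$ is *$c$-stable* if

* **(S1)** $p\ge q$ a.e.;
* **(S2)** $p(y+u)\ge\min\{1,\,q(y)+c'(u)\}$ for a.e. $(y,u)\in[0,1]^2$ with $y+u\le1$, $q(y)>0$ and $c'(u)>0$.

For profiles $a,b,c$, put
$$V(a,b,c)=\inf\big\{\|p-a'\|_{L^1}+\|q-b'\|_{L^1}:\ (p,q)\text{ is $c$-stable}\big\}.$$

**Theorem 2.** *Let $a,b,c$ be any profiles. Let $\varepsilon^*$ be the optimal exponent of the hypothesis that $A,B,\nu$ have profiles $a,b,c$ with error $\eta$. Then*
$$\tfrac12V(a,b,c)\le\varepsilon^*\le V(a,b,c),$$
*and neither constant can be improved. Moreover, $\varepsilon^*=0$ if and only if $(a',b')$ is $c$-stable.*

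When only the size of $A$ is known, the criterion takes the following form. Define
$$\psi(x)=\max\Big\{b'(x),\ \operatorname*{ess\,sup}_{y}\,\min\{1,b'(y)+c'(x-y)\}\Big\},$$
where $y$ ranges over the points of $[0,x]$ with $b'(y)>0$ and $c'(x-y)>0$. The essential supremum over a null set is $0$.

**Corollary 3.** *Assume that $|A|\le\delta^{-\alpha-\eta}$ and that $B,\nu$ have profiles $b,c$ with error $\eta$. Then $\varepsilon^*>0$ if and only if $\alpha<\int_0^1\psi$.*

For example, if $b(s)=c(s)=\sigma\min\{s,\frac12\}$ with $0<\sigma\le\frac12$, then $\psi=2\sigma$. Expansion then holds up to $|A|\approx(|B||C|)^2$, well beyond the usual threshold $|B||C|$.

All our upper bounds on $\varepsilon^*$ come from examples in which the whole sumset $A+tB$ is small for every $t\in\operatorname{spt}\nu$. We do not determine where $\varepsilon^*$ lies in $[V/2,V]$ for general profiles. Hypotheses that profiles do not detect, such as the spread-out condition of [CSWZ], can force more expansion.

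### 1.4. Method

We record the masses of $\delta^x\times\delta^y$ parallelograms parallel to the fibres of $\pi_t$ in a Lipschitz function $h(x,y)$. At a point of differentiability of $h$, a rescaled parallelogram looks like a product set. The qualitative theorem of [OS1] then gives
$$\partial_xh\ge\min\{1,\partial_yh+c'(x-y)\}$$
whenever $\partial_yh$ and $c'(x-y)$ are positive. This produces a stable pair. Conversely, every stable pair is realised by sets with restricted digits.

Lipschitz limits of multi-parameter branching functions, and their submodularity, were used by Cohen, Pohoata and Zakharov [CPZ]. Finding product structure inside a tube is a key idea of [OS1] and the work preceding it. Pairing a scale window of $B$ with a different scale window of $C$ appears in [O3].

## 2. The input

The only substantial result we use is the following; see [OS1, Theorem 1.7 and the remark after it].

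**ABC theorem.** *Let $0<\beta\le\alpha<1$ and $\gamma\in(\alpha-\beta,1]$. There is $\chi>0$ such that the following holds for small $\delta$. Let $A,B\subset\delta\mathbb Z\cap[0,1]$ be nonempty, with $|A|\le\delta^{-\alpha}$ and $B$ a $(\beta,\chi)$-Frostman set. Let $\nu$ be a $(\gamma,\chi)$-Frostman probability measure on $[1,2]$. Then there is $t\in\operatorname{spt}\nu$ such that $|\pi_tG|_\delta\ge\delta^{-\chi}|A|$ for all $G\subset A\times B$ with $|G|\ge\delta^\chi|A||B|$.*

**Lemma 4.** *The same holds for measures $\nu$ on $[-1,1]$, and for all $\beta,\gamma\in(0,1]$ and $0<\alpha<\min\{1,\beta+\gamma\}$.*

*Proof.* Replace $\beta$ by $\min\{\alpha,\beta\}$, and let $\chi_0$ be the constant in the ABC theorem. Take $\chi$ much smaller than $\gamma\chi_0$, and put $r=\delta^{2\chi/\gamma}$. Since $\nu([-r,r])\le\frac12$, there is $\lambda=\pm2^{-j}$ with $r/2\le|\lambda|\le\frac12$ and $\nu(\lambda[1,2])\ge\delta^\chi$.

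Restrict $\nu$ to $\lambda[1,2]$, normalise, and push forward by $t\mapsto t/\lambda$. Round $\lambda B$ to $\delta\mathbb Z$ and translate it into $[0,1]$, obtaining $\tilde B$. The map $B\to\tilde B$ is $O(1/r)$-to-one. Hence $\tilde B$ and the new measure are Frostman with error $O(\chi/\gamma)$.

A set $G$ of density $\delta^\chi$ maps to a set $\tilde G\subset A\times\tilde B$ of density at least $\delta^{O(\chi/\gamma)}$, and $|\pi_{t/\lambda}\tilde G|_\delta\lesssim|\pi_tG|_\delta$. Now apply the ABC theorem. ∎

## 3. Non-expansion produces a stable pair

The next proposition makes no assumption on the sets.

**Proposition 5.** *Fix $\varepsilon\in\mathbb R$. Consider a sequence of configurations that are not $(\varepsilon,\eta)$-expanding, with $\delta\to0$ and $\eta\to0$. After passing to a subsequence, there are profiles $a,b,c$ and a $c$-stable pair $(p,q)$ with the following properties.*

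**(a)** *We have $p\ge\max\{a',b'\}$ and $q\le b'$ a.e., and*
$$\int_0^1(p-a')=\int_0^1(b'-q)\le\varepsilon.$$

**(b)** *We have $|A|=\delta^{-a(1)+o(1)}$ and $|B|=\delta^{-b(1)+o(1)}$. Let $(\mu,f)$ be one of $(A,a)$, $(B,b)$, $(\nu,c)$, and fix $s,r$. If $\mu(I)\le\delta^{r-o(1)}$ for all intervals of length $\delta^s$, then $f(s)\ge r$. If $|\operatorname{spt}\mu|_{\delta^s}\le\delta^{-r-o(1)}$, then $f(s)\le r$.*

The proof occupies this section. All limits are taken along the sequence.

### 3.1. Passing to a limit

Write $\delta=2^{-N}$, and let $[v]_s$ be the dyadic interval of length $2^{-\lfloor sN\rfloor}$ containing $v$. Let $X,Y,T$ be independent, with $X$ uniform on $A$, $Y$ uniform on $B$, and $T\sim\nu$. Put $S=X+TY$.

For each bad $t$ choose a witness $G_t$. The event
$$E_0=\{T\text{ is bad and }(X,Y)\in G_T\}$$
has probability $\delta^{o(1)}$.

For functions $U,W$ of $(X,Y,T)$, let $\mathbb P(U\mid W)$ denote the conditional probability of the observed value of $U$ given the observed value of $W$. Define the random variable $i(U\mid W)\ge0$ by
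$$\mathbb P(U\mid W)=\delta^{i(U\mid W)}.$$
It satisfies the chain rule $i(U,U'\mid W)=i(U'\mid W)+i(U\mid U',W)$.

Enumerate as $\xi_1,\xi_2,\dots$ all the variables $i(U\mid W)$ in which $U,W$ are finite, possibly empty, tuples from the list
$$X,\ Y,\ T,\ [X]_s,\ [Y]_s,\ [T]_s,\ [S]_s\qquad(s\in\mathbb Q\cap[0,1]).$$
Since $(X,Y,T)$ takes at most $\delta^{-4}$ values, $\mathbb E\,\delta^{-\xi_j}\le\delta^{-4}$. Hence $\mathbb P(\xi_j>5)\le\delta$.

Let $k=\lfloor\sqrt N\rfloor$. Remove from $E_0$ the events $\{\xi_j>5\}$ for $j\le k$. Partition what remains according to $(\lfloor k\xi_j\rfloor)_{j\le k}$. There are at most $(5k+1)^k=\delta^{-o(1)}$ classes, so the most probable class $E\subset E_0$ has $\mathbb P(E)=\delta^{o(1)}$.

Along a diagonal subsequence, each enumerated $i(U\mid W)$ converges uniformly on $E$ to a constant, which we call $H(U\mid W)$. These constants obey the chain rule and two further rules.

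* **(H1)** $H(U\mid U',W)\le H(U\mid W)$.
* **(H2)** If $U$ takes at most $\delta^{-r-o(1)}$ values once $U'$ and $W$ are given, then $H(U\mid W)\le H(U'\mid W)+r$.

For (H1), note that $\mathbb P(U\mid W)/\mathbb P(U\mid U',W)$ has expectation at most 1, and restrict this expectation to $E$. For (H2), note that $1/\mathbb P(U\mid U',W)$ has expectation at most $\delta^{-r-o(1)}$. Restricting to $E$ gives $H(U\mid U',W)\le r$, and the chain rule completes the proof.

For rational arguments define
$$a(s)=H([X]_s),\quad b(s)=H([Y]_s),\quad c(s)=H([T]_s),$$
$$h(x,y)=H([S]_x,[Y]_y\mid T).$$
These functions are nondecreasing. By (H2), they vanish at the origin and are 1-Lipschitz in each variable, so they extend continuously to real arguments. The corresponding random functions are monotone. They therefore converge uniformly, both on $E$ and in the real arguments. Part (b) follows from the definitions and (H2).

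### 3.2. Properties of $h$

It suffices to verify the identities and inequalities below at rational arguments. For $x<x'$,
$$h(x',y)-h(x,y)=H([S]_{x'}\mid[S]_x,[Y]_y,T).$$
By (H1), $h$ is submodular:
$$h(x',y')-h(x,y')\le h(x',y)-h(x,y)\qquad(x<x',\ y<y').\tag{2}$$

The interval $[Y]_1$ determines $Y$. Given $(Y,T)$, each of $[S]_x$ and $[X]_x$ determines the other up to $O(1)$ choices. By (H2) and independence,
$$h(x,1)=a(x)+b(1),\qquad h(0,y)=b(y),\qquad h(x,0)=H([S]_x\mid T).\tag{3}$$
Since $T\in[\frac12,1]$, we similarly have $H([S]_x\mid X,T)=b(x)$. So (H1) gives
$$h(x',0)-h(x,0)\ge H([S]_{x'}\mid[S]_x,X,T)=b(x')-b(x).\tag{4}$$

For each value of $T$, the interval $[S]_1$ takes $O(\delta^{-\varepsilon}|A|)$ values on $E$. Each has conditional probability $\delta^{h(1,0)+o(1)}$. As $\mathbb P(E)=\delta^{o(1)}$, it follows that
$$h(1,0)\le a(1)+\varepsilon.\tag{5}$$

Define, almost everywhere,
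$$p(x)=\frac{d}{dx}h(x,0),\qquad q(y)=\frac d{dy}h(1,y).$$
By (2) and (3), $p\ge a'$ and $q\le b'$. By (4), $p\ge b'$. By (3), both integrals in (a) equal $h(1,0)-a(1)$. Together with (5), this proves (a) and (S1).

### 3.3. The differential inequality

**Lemma 6.** *Let $0<y<x<1$ and $u=x-y$. Suppose that $h$ is differentiable at $(x,y)$ with gradient $(p_0,q_0)$, and that $g_0=c'(u)$ exists. If $q_0>0$ and $g_0>0$, then $p_0\ge\min\{1,q_0+g_0\}$.*

*Proof.* Suppose not, and fix $\alpha$ with $p_0<\alpha<\min\{1,q_0+g_0\}$. Let $\chi$ be given by Lemma 4 for $(\alpha,q_0,g_0)$. Let $\theta$ be a sufficiently small absolute multiple of $\min\{\chi,\alpha-p_0\}$. Fix $w\in(0,1-x)$ so small that, for $0\le s,s'\le w$,
$$\begin{aligned}|h(x+s,y+s')-h(x,y)-p_0s-q_0s'|&\le\theta w,\\ |c(u+s)-c(u)-g_0s|&\le\theta w.\end{aligned}\tag{6}$$

Rounding $x,y,w$ to multiples of $1/N$ changes all exponents by $o(1)$. We may therefore treat $\delta^x$, $\delta^y$, $\delta^u$ and $\Delta:=\delta^w$ as powers of 2. Write $\lessapprox$ and $\approx$ for comparisons up to factors $\Delta^{-O(\theta)}$, with absolute implied constants, valid far enough along the sequence. In particular $\omega:=\mathbb P(E)\approx1$.

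Let $\mu$ be the uniform measure on $A\times B$, and let $E_t=\{z:(z,t)\in E\}$. A *$t$-cell of type $(x',y')$* is a level set of $z\mapsto([\pi_tz]_{x'},[z_2]_{y'})$. The uniform convergence on $E$ says the following.

> $(*)$ A $t$-cell of type $(x',y')$ that meets $E_t$ has $\mu$-measure $\delta^{h(x',y')+o(1)}$. A dyadic interval of length $\delta^s$ containing some $t$ with $E_t\ne\emptyset$ has $\nu$-measure $\delta^{c(s)+o(1)}$.

Below, a subscript on a measure denotes normalised restriction.

*Step 1: choosing a cell and a set of directions.* Choose a dyadic interval $J$ of length $\delta^u$ with $\mathbb P(E\mid T\in J)\ge\omega$. By Cauchy–Schwarz,
$$\iint\mu(E_{t_0}\cap E_t)\,d\nu_J(t)\,d\nu_J(t_0)\ge\omega^2.$$
Hence there are $t_0\in J$ and a $t_0$-cell $R$ of type $(x,y)$ such that $K=R\cap E_{t_0}$ satisfies
$$\int\mu_R(K\cap E_t)\,d\nu_J(t)\ge\omega^2.$$
The set $\Theta=\{t\in J:\mu_R(K\cap E_t)\ge\omega^2/2\}$ then has $\nu_J(\Theta)\ge\omega^2/2$.

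Put $\hat t=(t-t_0)/\delta^u\in[-1,1]$, and let $\hat\nu$ be the image of $\nu_\Theta$ under $t\mapsto\hat t$. By $(*)$ and (6),
$$\hat\nu(I)\lessapprox|I|^{g_0}\qquad(|I|\ge\Delta).\tag{7}$$

*Step 2: product structure.* For suitable $v_1,v_2$, the map
$$\Phi(z)=\big(\delta^{-x}(\pi_{t_0}z-v_1),\ \delta^{-y}(z_2-v_2)\big)$$
takes $R$ onto $[0,1)^2$. Let $\hat\Phi$ be $\Phi$ rounded down to $(\Delta\mathbb Z)^2$. Let $\hat A,\hat B$ be the two coordinate projections of $\hat\Phi(K)$. For $t\in\Theta$ put
$$\hat G_t=\hat\Phi(K\cap E_t)\subset\hat A\times\hat B.$$

The points of $\hat A$, $\hat B$ and $\hat G_t$ correspond to $t_0$-cells in $R$ of types $(x+w,y)$, $(x,y+w)$ and $(x+w,y+w)$, respectively. These cells, and $R$ itself, meet $E_{t_0}$. By $(*)$ and (6), their $\mu_R$-measures are $\approx\Delta^{p_0}$, $\approx\Delta^{q_0}$ and $\approx\Delta^{p_0+q_0}$. Each of the three families is disjoint and covers a set of $\mu_R$-measure $\approx1$. Thus
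$$|\hat A|\approx\Delta^{-p_0},\qquad|\hat B|\approx\Delta^{-q_0},\qquad|\hat G_t|\approx|\hat A||\hat B|.\tag{8}$$

Let $I$ be a dyadic interval of length $\delta^s\in[\Delta,1]$ that meets $\hat B$. The cells corresponding to $\hat B\cap I$ lie in a single $t_0$-cell of type $(x,y+s)$. That cell meets $K$, so it has $\mu_R$-measure $\approx|I|^{q_0}$. Therefore
$$|\hat B\cap I|\lessapprox|I|^{q_0}|\hat B|.\tag{9}$$

*Step 3: small projections.* Fix $t\in\Theta$. Since $u+y=x$,
$$\pi_tz=v_1+(t-t_0)v_2+\delta^x\pi_{\hat t}(\Phi(z)).$$
So $R$ meets only $O(1)$ $t$-cells of type $(x,y)$. By $(*)$ and (6), each of these contains $\lessapprox\Delta^{-p_0}$ $t$-cells of type $(x+w,y)$ that meet $E_t$. The same identity now gives
$$|\pi_{\hat t}\hat G_t|_\Delta\lessapprox\Delta^{-p_0}\approx|\hat A|\qquad(t\in\Theta).\tag{10}$$
By the choice of $\theta$, statements (7)–(10) contradict Lemma 4 at scale $\Delta$. ∎

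By Rademacher's theorem, the differentiability assumptions of Lemma 6 hold for a.e. $(x,y)$ with $y<x$. By (2), we have $p(x)\ge\partial_xh(x,y)$ and $q(y)\le\partial_yh(x,y)$ a.e. Hence Lemma 6 gives (S2), and Proposition 5 is proved. ∎

## 4. A stable pair produces non-expanding sets

**Proposition 7.** *Let $a,b,c$ be profiles, let $(p,q)$ be $c$-stable, and let $\eta>0$. For arbitrarily small $\delta$ there are $A,B\subset\delta\mathbb Z\cap[0,1]$ and $C\subset\delta\mathbb Z\cap[\frac12,1]$, having profiles $a,b,c$ with error $\eta$, such that*
$$|A+tB|_\delta\le\delta^{-\|p-a'\|_1-\|q-b'\|_1-\eta}|A|\qquad\text{for all }t\in C.$$

*Proof. Step 1: discretising stability.* Fix a small $\theta>0$ and a large integer $L\ge1/\theta$. For $0\le i<L$ let $I_i=[i/L,(i+1)/L)$, and write $f_i$ for the mean of a function $f$ over $I_i$.

Call $i$ *good* if, for each $f\in\{p,q,c'\}$, we have $|f-f_i|\le\theta$ on at least $9/10$ of $I_i$. The step functions of means converge in $L^1$. So for large $L$, at most $\theta L$ indices are not good.

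For good $i\ne0$ put
$$\bar p_i=\min\{1,p_i+\theta\},\qquad\bar q_i=(q_i-\theta)_+,\qquad\bar g_i=(c'_i-\theta)_+ .$$
For all other $i$ put $\bar p_i=1$ and $\bar q_i=\bar g_i=0$. By (S1), $\bar p_i\ge\bar q_i$.

We claim that if $\bar q_i,\bar g_j>0$, $l\in\{i+j,i+j+1\}$ and $l<L$, then
$$\bar p_l\ge\min\{1,\bar q_i+\bar g_j\}.\tag{11}$$
Indeed, the triangle $\{(y,u)\in I_i\times I_j:y+u\in I_l\}$ has area $1/(2L^2)$. Each of the inequalities
$$q(y)\ge\bar q_i,\qquad c'(u)\ge\bar g_j,\qquad p(y+u)\le\bar p_l$$
fails on a part of the triangle of area at most $1/(10L^2)$. So at some point all three hold together with (S2). This gives (11).

*Step 2: the sets.* Let $M$ be a large power of 2, and let $\delta=M^{-L}$. For $\sigma\in[0,1]^L$ define
$$D(\sigma)=\Big\{\sum_{i=0}^{L-1}d_iM^{-i-1}:\ d_i\in\mathbb Z,\ 0\le d_i<M^{\sigma_i}\Big\}.$$
For large $M$ this set has, with error $2/L$, the profile whose slope on $I_i$ is $\sigma_i$. Thus
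$$A=D((a'_i)_i),\qquad B=D((b'_i)_i),\qquad C=\tfrac12+D(\bar g)$$
have profiles $a,b,c$ with error $O(\theta)$. Also $C\subset[\frac12,1]$, because $\bar g_0=0$.

*Step 3: the sumsets.* The set $B$ is covered by $O_L(M^{\sum_i(b'_i-\bar q_i)_+})$ translates of $D(\bar q)$. Let $z_1\in A$, $z_2\in D(\bar q)$ and $t-\frac12\in D(\bar g)$ have digits $k_l$, $d_i$ and $e_j$, respectively. Then
$$2(z_1+tz_2)=\sum_l(2k_l+d_l)M^{-l-1}+2\sum_{i,j}d_ie_jM^{-i-j-2}.$$

If $d_ie_j\ne0$, then $\bar q_i,\bar g_j>0$. Write $d_ie_j=rM+r'$ with integers $0\le r,r'<M$. Both $r$ and $r'$ are at most $M^{\min\{1,\bar q_i+\bar g_j\}}$. They contribute to the coefficient of $M^{-l-1}$ for $l=i+j$ and $l=i+j+1$, respectively. The terms with $l\ge L$ total $O_L(\delta)$. By (11) and $\bar q_l\le\bar p_l$,
$$2(z_1+tz_2)=\sum_{l<L}n_lM^{-l-1}+O_L(\delta),$$
with integers $0\le n_l\lesssim_LM^{\max\{a'_l,\bar p_l\}}$.

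Counting the choices of $(n_l)$ and of the translate gives
$$|A+tB|_\delta\lesssim_LM^{\sum_l(\bar p_l-a'_l)_++\sum_i(b'_i-\bar q_i)_+}|A|\le\delta^{-\|p-a'\|_1-\|q-b'\|_1-O(\theta)}|A|.$$
Take $\theta$ much smaller than $\eta$, then $L$ large, then $M$ large. ∎

## 5. Proofs of Theorem 2 and Corollary 3

**The two bounds.** Proposition 7 gives $\varepsilon^*\le V$.

If $\varepsilon>\varepsilon^*$, there is a sequence as in Proposition 5 whose members have profiles $a,b,c$ with errors tending to zero. By part (b), the limiting profiles are the given ones. By part (a), $V\le2\varepsilon$. Hence $\varepsilon^*\ge V/2$.

**The criterion.** Conditions (S1) and (S2) are preserved under a.e. convergence of $(p,q)$. So the $c$-stable pairs form a closed subset of $L^1\times L^1$. Thus $V=0$ exactly when $(a',b')$ is $c$-stable.

**The constant 1 is attained.** Take $a=0$ and $b\ne0$. The stable pair $(0,0)$ gives $V\le b(1)$. The inequality $p\ge b'$ in Proposition 5 gives $\varepsilon^*\ge b(1)$. So $\varepsilon^*=V>0$.

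**The constant 1/2 is attained.** Take $a(s)=b(s)=c(s)=\min\{s,\frac12\}$. Let $(p,q)$ be stable, and let $\ell$ be the measure of $\{y\le\frac12:q(y)>0\}$. Then $\|q-b'\|_1\ge\frac12-\ell$. By (S2), $p=1$ a.e. on $[\frac12,\frac12+\ell]$, so $\|p-a'\|_1\ge\ell$. Hence $V\ge\frac12$.

On the other hand, for $\delta\in4^{-\mathbb N}$ let $A=B=\delta^{1/2}\mathbb Z\cap[0,1]$. Let $C$ consist of the fractions in $[\frac12,1]$ with denominator at most $\delta^{-1/4}$, rounded to $\delta\mathbb Z$. There are $\asymp\delta^{-1/2}$ such fractions, and they are $\delta^{1/2}$-separated. So all three sets have the required profile. Also $|A+tB|_\delta\lesssim\delta^{-1/4}|A|$ for all $t\in C$. Thus $\varepsilon^*=\frac14=V/2$. ∎

**Proof of Corollary 3.** By Fubini's theorem, $(p,b')$ is $c$-stable if and only if $p\ge\psi$ a.e. If $\alpha\ge\int\psi$, then Proposition 7 with $a'=p=\psi$ and $q=b'$ gives $\varepsilon^*\le0$.

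Conversely, suppose $\varepsilon^*\le0$. Proposition 5 gives $c$-stable pairs $(p_j,q_j)$ with $\|q_j-b'\|_1\le2^{-j}$ and $\int p_j\le\alpha+2^{-j}$. Then $q_j\to b'$ a.e., so $(\liminf p_j,b')$ is $c$-stable. By Fatou's lemma, $\int\psi\le\alpha$. ∎

## 6. Proof of Theorem 1

### 6.1. A subadditivity inequality

For a profile $F$ and $\sigma\in[0,1]$, put
$$F^*(\sigma)=\max_{0\le s\le1}(\sigma s-F(s)),$$
and let $\tau_F(\sigma)$ be the smallest maximiser. It is a subgradient at $\sigma$ of the convex function $F^*$, and $F^*(0)=0$. Also $s-F(s)$ is nondecreasing. Therefore
$$\int_0^\sigma\tau_F=F^*(\sigma),\qquad F^*(1)=1-F(1).\tag{12}$$

**Lemma 8.** *Let $(p,q)$ be $c$-stable, and put $P(s)=\int_0^sp$ and $Q(s)=\int_0^sq$. If $\sigma,g\in(0,1]$ and $0\le\rho\le\min\{1,\sigma+g\}$, then*
$$\tau_P(\rho)\le\tau_Q(\sigma)+\tau_c(g).$$

*Proof.* Put $y=\tau_Q(\sigma)$, $u=\tau_c(g)$ and $x=y+u$. We may assume $x<1$. For $0<w\le1-x$, define the profile
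$$\tilde P(s)=\frac{P(x+ws)-P(x)}w.$$
Define $\tilde Q$ and $\tilde c$ in the same way, with base points $y$ and $u$. By the choice of these points, $\tilde Q(s)\ge\sigma s$ and $\tilde c(s)\ge gs$.

The pair $(\tilde P',\tilde Q')$ inherits (S2) with respect to $\tilde c$. Moreover, $\tilde c'>0$ on a set of positive measure in every neighbourhood of 0. By (S2) and Fubini's theorem, there are $s_j\to0$ with $\tilde P'(s+s_j)\ge\tilde Q'(s)$ for a.e. $s<1-s_j$. Continuity of translation in $L^1$ gives (S1). So the pair is $\tilde c$-stable.

Apply Proposition 7 to this pair and the profiles $(\tilde P,\tilde Q,\tilde c)$. For every $\eta>0$ and arbitrarily small $\delta$, we obtain a set $A$ with $|A|\lesssim\delta^{-\tilde P(1)-\eta}$, a $(\sigma,\eta)$-Frostman set $B$ and a $(g,\eta)$-Frostman set $C$. They satisfy $|A+tB|_\delta\le\delta^{-\eta}|A|$ for all $t\in C$. Lemma 4 therefore forces
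$$\tilde P(1)\ge\min\{1,\sigma+g\}\ge\rho.$$
Thus $\rho(x+w)-P(x+w)\le\rho x-P(x)$ for every $w\in(0,1-x]$. Hence $\tau_P(\rho)\le x$. ∎

### 6.2. The lower bounds

Let $\varepsilon>\varepsilon^*$, and apply Proposition 5 to a sequence of counterexamples. Let $e\in[0,\varepsilon]$ be the common value of the two integrals in part (a). It suffices to bound $e$ from below.

By (1) and part (b), we have $a(1)\le\alpha$, $b(1)\ge\beta$ and $b(s)\ge\kappa s$. By part (a), we have $P\ge b$, $Q\ge b-e$ and $P(1)\le\alpha+e$. In particular $P^*(\kappa)=0$. Using (12), we obtain
$$1-\alpha-e\le\int_\kappa^1\tau_P,\qquad Q^*(\kappa)\le e,\qquad Q^*(1)\le1-\beta+e.\tag{13}$$

*Part (ii).* Here $c(1)\ge\gamma$, so $c^*(1)\le1-\gamma$. For $0<\theta<1$, Lemma 8 gives
$$\tau_P(\kappa(1-\theta)+\theta)\le\tau_Q(\kappa(1-\theta))+\tau_c(\theta).$$
Integrating in $\theta$ and using (13),
$$1-\alpha-e\le(1-\kappa)\Big(\frac{Q^*(\kappa)}\kappa+c^*(1)\Big)\le(1-\kappa)\Big(\frac e\kappa+1-\gamma\Big).$$
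This rearranges to $e\ge\kappa(\kappa+\gamma-\kappa\gamma-\alpha)$.

*Part (i).* Here $c(s)\ge\gamma s$, so $\tau_c(\gamma)=0$. By Lemma 8, $\tau_P(\rho)\le\tau_Q(\sigma)$ whenever $\sigma>0$ and $\rho\le\min\{1,\sigma+\gamma\}$.

Consider the increasing affine bijections
$$[\kappa-m,\kappa]\to[\kappa,\kappa+n]\qquad\text{and}\qquad[\kappa,1]\to[\kappa+n,1],$$
omitting the second if $\kappa+n=1$. Both move points by at most $\gamma$. Put $\lambda=1-n/(1-\kappa)$. Integrating along the two maps gives
$$\int_\kappa^1\tau_P\le\frac nmQ^*(\kappa)+\lambda\big(Q^*(1)-Q^*(\kappa)\big).$$
We have $\lambda\le n/m$, because either $\lambda=0$ or $n=\gamma\ge m$. So (13) yields
$$1-\alpha-e\le\Big(\frac nm-\lambda\Big)e+\lambda(1-\beta+e)=\frac nme+\lambda(1-\beta).$$
This rearranges to
$$e\ge\frac m{m+n}\Big(\beta+n\frac{1-\beta}{1-\kappa}-\alpha\Big).$$

### 6.3. The upper bounds

We place the classical lattice example in a window of scales. Put $s_0=(1-\beta)/(1-\kappa)$. Choose parameters
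$$v,w\ge0,\qquad v+w\le s_0,\qquad \xi,g\in[0,1],\qquad|\xi-\kappa|\le g.\tag{14}$$
Let
$$\rho=\delta^v,\quad\Delta=\delta^w,\quad N_0=\rho^{-\kappa},\quad N_A=\Delta^{-\xi},\quad N_B=\Delta^{-\kappa}.$$
We round these to powers of 2, which affects only constants. Write $\Lambda_N=N^{-1}\mathbb Z\cap[0,1)$, and set
$$A=\delta\mathbb Z\cap\rho\big(\Lambda_{N_A}+[0,\Delta)\big),\qquad B=\delta\mathbb Z\cap\Big(\Lambda_{N_0}+\rho\big(\Lambda_{N_B}+[0,\Delta)\big)\Big).$$
Then
$$|A|\asymp\delta^{-(1-v-(1-\xi)w)},\qquad|B|\asymp\delta^{-(1-(1-\kappa)(v+w))}\gtrsim\delta^{-\beta}.\tag{15}$$
Checking separately the lengths in $[\delta,\rho\Delta]$, $[\rho\Delta,\rho]$ and $[\rho,1]$ shows that $|B\cap I|\lesssim|I|^\kappa|B|$.

Put $r=N_A/N_B$ and $D=K(\Delta^{-g}/r)^{1/2}$, where $K$ is a large absolute constant. By (14), both $D$ and $rD$ are $\gtrsim K$. Let $F\subset[\frac12,1]$ be the set of numbers $i/(rj)$, where $i,j$ are coprime integers with
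$$0.5\,rD\le i\le0.8\,rD,\qquad0.8\,D\le j\le D.$$
By Möbius inversion, the number of coprime pairs is $6/\pi^2$ times the area of this box, up to an error $O(\max\{D,rD\}\log\min\{D,rD\})$. So $|F|\asymp\Delta^{-g}$. Distinct points of $F$ are at distance at least $1/(rD^2)\gtrsim\Delta^g$.

Let $C$ be the set of points of $\delta\mathbb Z\cap[\frac12,1]$ within distance $\Delta$ of $F$. Then
$$|C|\gtrsim\delta^{-(1-w)},\qquad|C\cap I|\lesssim|I|^g|C|\quad(|I|\ge\delta).$$
If $t$ is within $\Delta$ of $i/(rj)$, then $\Lambda_{N_A}+t\Lambda_{N_B}$ lies within $O(\Delta)$ of $(jN_A)^{-1}\mathbb Z\cap[0,2]$. Consequently, for all $t\in C$,
$$|A+tB|_\delta\lesssim N_0D\,|A|\lesssim\delta^{-\kappa v-(g+\kappa-\xi)w/2}|A|.\tag{16}$$

*Part (ii).* Take
$$g=0,\qquad\xi=\kappa,\qquad w=\min\Big\{1-\gamma,\frac{1-\alpha}{1-\kappa}\Big\},\qquad v=1-\alpha-(1-\kappa)w.$$
Then (14) holds, since $(1-\kappa)(v+w)\le1-\alpha\le1-\beta$. We have $|A|\asymp\delta^{-\alpha}$ and $|C|\gtrsim\delta^{-\gamma}$. The exponent in (16) is $\kappa v=\kappa(\kappa+\gamma-\kappa\gamma-\alpha)_+$.

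*Part (i).* Take $g=\gamma$ and put $d=\beta+ns_0-\alpha$. We may assume $d\ge0$, since otherwise the example for $\alpha=\beta+ns_0$ applies and has exponent 0. Choose the parameters as follows. In the last two rows, $d=1-\alpha$.

| Range | $v$ | $w$ | $\xi$ | Exponent in (16) |
|---|---|---|---|---|
| $\gamma\le\min\{\kappa,1-\kappa\}$ | $0$ | $s_0$ | $\kappa+\frac{\alpha-\beta}{s_0}$ | $\frac d2$ |
| $\kappa<\gamma\le1-\kappa$ | $\frac d{\kappa+\gamma}$ | $s_0-v$ | $\kappa+\gamma$ | $\frac{\kappa d}{\kappa+\gamma}$ |
| $1-\kappa<\gamma\le\kappa$ | $0$ | $\frac d{1-\kappa+\gamma}$ | $\kappa-\gamma$ | $\frac{\gamma d}{1-\kappa+\gamma}$ |
| $\gamma>\max\{\kappa,1-\kappa\}$ | $d$ | $0$ | $\kappa$ | $\kappa d$ |

In every row, (14) holds because $0\le d\le ns_0$. Formula (15) gives $|A|\asymp\delta^{-\alpha}$, and the exponent equals $md/(m+n)$.

For any $\eta>0$, the implied constants are absorbed by $\delta^{-\eta}$ once $\delta$ is small. This completes the proof of Theorem 1. ∎
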